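\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{them}{Theorem}
\newtheorem{corm}[them]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\DeclareMathOperator{\homeo}{Homeo}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathfrak{M}}

\title{Embeddings into left-orderable simple groups of type $\FP_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that each countable left-orderable group is a subgroup of a two-generated simple left-orderable group of type $\FP_\infty$, to which all of its left-orders extend. This raises the finite generation in a theorem of Darbinyan and Steenbock to homological finiteness in every degree. The proof combines a cancellation identity for commuting actions on the line with a self-referential construction of groups of homeomorphisms.
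\end{abstract}

\maketitle

\section{Introduction}

A group is of \emph{type $\FP_n$} if the trivial module $\Z$ has a projective resolution that is finitely generated in degrees at most $n$. It is of \emph{type $\FP_\infty$} if this holds for all $n$. Type $\FP_1$ is finite generation, and finitely presented groups are of type $\FP_2$.

\subsection{Finiteness properties of left-orderable simple overgroups}

The first finitely generated simple left-orderable groups are due to Hyde and Lodha \cite{HL19}, and further examples to Matte Bon and Triestino \cite{MBT20}. Darbinyan and Steenbock \cite[Theorem 1]{DS22} showed that any countable left-ordered group has an order preserving embedding into such a group; see also \cite{DS25}. Finitely presented simple left-orderable groups exist \cite{HL23}. However, they cannot contain all countable left-orderable groups, because there are continuum many finitely generated ones \cite{HL19}.

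This counting argument does not apply to homological finiteness. Leary \cite{Lea18} embedded every countable group into a group of type $\FP_2$. Bartholdi and Mikhailov \cite{BM26} reached type $\FP_n$ for each $n$ and, using an argument from \cite{OAa}, type $\FP_\infty$. For finitely generated groups with decidable word problem, simple overgroups of type $\mathrm F_\infty$ are constructed in \cite{OAb}. These theorems do not address orderability. Our main result obtains orderability, simplicity and type $\FP_\infty$ together, with no hypothesis on the word problem.

\begin{them}\label{main}
Let $G$ be a countable left-orderable group. Then $G$ embeds into a two-generated simple left-orderable group $H$ of type $\FP_\infty$. Every left-order on $G$ is the restriction of a left-order on $H$.
\end{them}

\begin{corm}\label{cor}
There are continuum many isomorphism classes of two-generated simple left-orderable groups of type $\FP_\infty$. In particular, some of them are not finitely presented.
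\end{corm}

\begin{rem}
The finiteness property in Theorem \ref{main} is the best one available on the usual scale. In general $H$ cannot be finitely presented, as explained above. Nor can it have finite cohomological dimension, as $G$ may be free abelian of infinite rank.
\end{rem}

\begin{rem}
The embeddings of \cite{DS22} are also Frattini embeddings, are isometric for finitely generated $G$, and preserve computability of the order. We do not obtain these refinements. In fact, every element of $G$ is conjugate to its square in our group $H$.
\end{rem}

\subsection{Triple systems and orderability}

The following notion comes from \cite{BM26}. It develops the mitoses of Baumslag, Dyer and Heller \cite{BDH80}.

\begin{df}
A \emph{triple system} $\T$ consists of a finite set $V$, an element $0\in V$, and a set of triples $(i,j,k)\in V^3$. It is \emph{vanishing} if every family $(z_v)_{v\in V}$ in an abelian group that satisfies $z_k=z_i+z_j$ for all triples has $z_0=0$.

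Let $A\leq\Gamma$ be groups. A \emph{realization of $\T$ over $A$ in $\Gamma$} is a family of homomorphisms $\beta_v:A\to\Gamma$ such that $\beta_0$ is the inclusion and, for each triple $(i,j,k)$, the groups $\beta_i(A)$ and $\beta_j(A)$ commute and $\beta_k(a)=\beta_i(a)\beta_j(a)$ for all $a\in A$.
\end{df}

Bartholdi and Mikhailov realize a vanishing system in a non-positively curved complex of groups, which does not come with an action on the line. We use a different system. For a compact interval $D$, let $\homeo(D)$ be the group of homeomorphisms of $\R$ that are the identity outside $D$. We write $D\Subset D'$ if $D$ lies in the interior of $D'$.

\begin{them}\label{triple}
There is a vanishing triple system $\T$ with the following property. For all compact intervals $D\Subset D'$ and every countable subgroup $A\leq\homeo(D)$, the system $\T$ has a realization over $A$ in $\homeo(D')$.
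\end{them}

\subsection{Sketch of the embedding construction}

\begin{step}[Killing cycles]
Suppose that $\T$ can be realized over every finitely generated subgroup of a group $L$. Then cycles of bounded scale in $L$ have fillings of bounded scale. If $L$ is moreover the ascending union of the conjugates of a finitely generated group under an automorphism $t$, then $L\rtimes\langle t\rangle$ is of type $\FP_\infty$.
\end{step}

\begin{step}[A group that stores its own witnesses]
We need a group containing realizations of $\T$ over its own subgroups. We avoid this circularity by a recursion along the line. On the interval $[n,n+1]$, a single homeomorphism stores the results of countably many operations applied to its own restriction to $[0,n]$. The unit translation makes up for the delay. This gives a countable group of homeomorphisms that is closed under all the operations we need. The group $H$ is its quotient by the elements with negligible support.
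\end{step}

\begin{step}[From local to global]
The group $H\times\Z$ acts on a contractible complex of interlacing grids, with one orbit of simplices in each dimension. The stabilizers are of the kind described in Step 1, so Brown's criterion applies.
\end{step}

\subsection{Plan of the paper}
Section \ref{S:fin} contains Step 1, and Section \ref{S:triple} proves Theorem \ref{triple}. Sections \ref{S:group} and \ref{S:complex} contain Steps 2 and 3. In Section \ref{S:embedding} we treat generators, simplicity and left-orders, and conclude. Throughout, $[g,h]=ghg^{-1}h^{-1}$, and intervals are non-degenerate.

\section{Finiteness properties}\label{S:fin}

We use three standard results.
\begin{enumerate}
\item[(F1)] A finitely generated group $Q$ is of type $\FP_\infty$ if $H_q(Q;M)=0$ for all $q\geq1$ and all direct products $M$ of copies of $\Z Q$. This is the Bieri--Eckmann criterion \cite[Theorem 1.3]{Bie81}.
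\item[(F2)] A group is of type $\FP_\infty$ if it acts on a contractible complex with finitely many orbits of cells in each dimension and with all cell stabilizers of type $\FP_\infty$ \cite[Proposition 1.1]{Bro87}.
\item[(F3)] If $\Gamma\times\Z$ is of type $\FP_\infty$, then so is $\Gamma$ \cite[Proposition 2.7]{Bie81}.
\end{enumerate}

\subsection{Coarsely acyclic groups}

A \emph{scale} in a group $L$ is a finite symmetric subset $\Sigma$ containing $1$. Let $R_\Sigma(L)$ be the simplicial set whose $q$-simplices are the tuples $(g_0,\dots,g_q)$ with all $g_i^{-1}g_j\in\Sigma$. The group $L$ acts freely on it, with finitely many orbits in each dimension. Its components are the translates of $R_\Sigma(\langle\Sigma\rangle)$, and the union of all $R_\Sigma(L)$ is contractible. We use normalized chains.

\begin{df}
The group $L$ is \emph{coarsely acyclic} if for each $n\geq1$ and each scale $\Sigma$ there is a scale $\Sigma'\supseteq\Sigma$ such that $H_n(R_\Sigma(L))\to H_n(R_{\Sigma'}(L))$ is zero.
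\end{df}

The next lemma is a version of \cite[Section 5]{BM26} that needs no finiteness assumption on the group. The induction follows the pattern of \cite{BDH80}.

\begin{lem}\label{L:acyclic}
Let $\T$ be a vanishing triple system. If $\T$ has a realization in $L$ over every finitely generated subgroup, then $L$ is coarsely acyclic.
\end{lem}

\begin{proof}
We argue by induction on $n$. Fix a scale $\Sigma$ and put $Y=R_\Sigma(\langle\Sigma\rangle)$. It suffices to fill all $n$-cycles of $Y$ at one scale.

Since $Y$ is connected, we can apply the induction hypothesis successively in degrees $1,\dots,n-1$. This gives a scale $\Sigma_1\supseteq\Sigma$ and homomorphisms $h_q:C_q(Y)\to C_{q+1}(R_{\Sigma_1}(L))$ for $0\leq q<n$ such that
\[
\partial h_0(g)=(g)-(1),\qquad \partial h_q+h_{q-1}\partial=\iota\quad(1\leq q<n),
\]
where $\iota$ is the inclusion. Let $A=\langle\Sigma_1\rangle$ and $Z=R_{\Sigma_1}(A)$. After projecting to the component $Z$, the maps $h_q$ take values in $C_*(Z)$. Put $h_q=0$ for $q\geq n$. The chain map $\kappa=\iota-\partial h-h\partial$ is homotopic to $\iota$. It sends every vertex to $(1)$, is zero in degrees $1,\dots,n-1$, and fixes $n$-cycles.

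Let $z$ be an $n$-cycle of $Y$, let $\Delta$ be the diagonal, and let $\mathrm{AW}$ be the Alexander--Whitney map. Then
\[
(\kappa\otimes\kappa)\,\mathrm{AW}(\Delta z)=z\otimes(1)+(1)\otimes z .
\]
By the Eilenberg--Zilber theorem, $\Delta z$ is homologous in $Z\times Z$ to the sum of the images of $z$ in $Z\times\{1\}$ and $\{1\}\times Z$.

Take a realization $(\beta_v)$ over $A$, and a scale $\Sigma'$ containing all sets $\beta_v(\Sigma_1)\beta_w(\Sigma_1)$. For each triple $(i,j,k)$, the homomorphism $(a,b)\mapsto\beta_i(a)\beta_j(b)$ maps $Z\times Z$ to $R_{\Sigma'}(L)$. Therefore $[\beta_kz]=[\beta_iz]+[\beta_jz]$ in $H_n(R_{\Sigma'}(L))$. As $\T$ is vanishing, $[z]=[\beta_0z]=0$.
\end{proof}

\subsection{Ascending extensions}

Ascending HNN extensions are also the source of finiteness in \cite{BM26}. We need the following form.

\begin{lem}\label{L:ascending}
Let $Q=L\rtimes\langle t\rangle$ with $\langle t\rangle\cong\Z$ and $L$ coarsely acyclic. Suppose that $A\leq L$ is finitely generated, that $tAt^{-1}\leq A$, and that $L=\bigcup_{i\geq0}t^{-i}At^i$. Then $Q$ is of type $\FP_\infty$.
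\end{lem}

\begin{proof}
The group $Q$ is finitely generated, so we use (F1). Let $M=\prod\Z Q$. Each $C_q(R_\Sigma(L))$ is a finitely generated free $\Z L$-module, so tensoring with it commutes with products. Since $\Z Q$ is free over $\Z L$, we get
\[
H_q(L;M)=\varinjlim_\Sigma\ \prod\ \bigoplus_{Q/L}H_q(R_\Sigma(L))=0\qquad(q\geq1).
\]
By the Wang sequence, $H_q(Q;M)=0$ for $q\geq2$, and $H_1(Q;M)$ is the kernel of $t-1$ on the coinvariants $M_L$.

Let $m\in M$ represent an element of this kernel. Then $tm=m$ in $M_B$ for some $B=t^{-i}At^i$. As $B$ is finitely generated, $M_B=\prod\Z[B\backslash Q]$. On each factor, $t$ induces the map $Bg\mapsto Btg$, which raises the exponent of $t$ by one. No non-zero finite sum is fixed by this map. Hence $m=0$ in $M_B$, and so in $M_L$.
\end{proof}

\section{Triple systems of homeomorphisms}\label{S:triple}

\subsection{Infinite repetitions and wreath products}

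The first lemma is the infinite repetition trick, as used by Mather \cite{Mat71}.

\begin{lem}\label{L:mather}
Let $D\Subset D'$. There are $u\in\homeo(D')$ and a homomorphism $h\mapsto h^\infty$ from $\homeo(D)$ to $\homeo(D')$ such that $uh^\infty u^{-1}$ commutes with $\homeo(D)$ and $h^\infty=h\cdot uh^\infty u^{-1}$. In particular, $h=[h^\infty,u]$.
\end{lem}

\begin{proof}
Choose $u$ so that the intervals $u^i(D)$ are pairwise disjoint, and put $h^\infty=\prod_{i\geq0}u^ihu^{-i}$.
\end{proof}

\begin{lem}\label{L:wandering}
Let $D\Subset D'$ and let $(\Lambda,\prec)$ be a countable left-ordered group. There is a homomorphism $\lambda:\Lambda\to\homeo(D')$ such that $\lambda(g)D$ lies strictly to the left of $\lambda(h)D$ whenever $g\prec h$.
\end{lem}

\begin{proof}
The group $\Lambda$ acts on the first factor of the lexicographically ordered set $\Lambda\times\Q$. Identify this set with the rational interior points of $D'$ and extend the action continuously. Then conjugate so that the interval from $(1,0)$ to $(1,1)$ becomes $D$.
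\end{proof}

Given such an action and any function $F:\Lambda\to\homeo(D)$, let $\widehat F\in\homeo(D')$ act as $\lambda(g)F(g)\lambda(g)^{-1}$ on each $\lambda(g)D$, and as the identity elsewhere. Functions are multiplied pointwise. The map $F\mapsto\widehat F$ is a homomorphism, and
\begin{equation}\label{E:shift}
\lambda(a)\widehat F\lambda(a)^{-1}=\widehat{F_a},\qquad\text{where }F_a(g)=F(a^{-1}g).
\end{equation}

\subsection{Homomorphisms as pointwise commutators}

\begin{lem}\label{L:pointwise}
Let $D\Subset D'$, let $A$ be a countable left-orderable group, and let $\alpha:A\to\homeo(D)$ be a homomorphism. There are homomorphisms $\varphi_1,\dots,\varphi_4:A\to\homeo(D')$ such that
\[
\alpha(a)=[\varphi_1(a)^{-1}\varphi_2(a),\ \varphi_3(a)^{-1}\varphi_4(a)]\qquad\text{for all }a\in A.
\]
\end{lem}

\begin{proof}
Choose $D\Subset E\Subset D'$. Apply Lemma \ref{L:mather} to $D\Subset E$, and Lemma \ref{L:wandering} to $E\Subset D'$ and the group $A\times A$. Define $F,P:A\times A\to\homeo(E)$ by
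\[
F(a,1)=\alpha(a)^\infty,\qquad P(1,a)=u\quad(a\neq1),
\]
with all other values trivial. Put
\[
\varphi_1(a)=\lambda(a,1),\quad \varphi_2=\widehat F\varphi_1\widehat F^{-1},\quad \varphi_3(a)=\lambda(1,a),\quad \varphi_4=\widehat P\varphi_3\widehat P^{-1}.
\]
Let $a\neq1$. By \eqref{E:shift}, the element $\varphi_1(a)^{-1}\varphi_2(a)$ comes from the function $g\mapsto F((a,1)g)F(g)^{-1}$. This function is trivial outside $A\times1$ and takes the value $\alpha(a)^\infty$ at the identity. Likewise, $\varphi_3(a)^{-1}\varphi_4(a)$ comes from a function that is trivial outside $1\times A$ and takes the value $u$ at the identity. Their commutator is therefore $[\alpha(a)^\infty,u]=\alpha(a)$. The case $a=1$ is clear.
\end{proof}

\subsection{The vanishing system}

For homomorphisms defined on $A$, we write $\gamma=\psi\oplus\psi'$ if $\psi$ and $\psi'$ have commuting images and $\gamma$ is their pointwise product. We also write $\psi^u=u\psi u^{-1}$.

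\begin{proof}[Proof of Theorem \ref{triple}]
Choose $D\Subset D_1\Subset D_2\Subset D'$, and let $\beta$ be the inclusion of $A$. Lemma \ref{L:mather} gives $u\in\homeo(D_1)$ and a homomorphism $\varphi_0:A\to\homeo(D_1)$ with
\begin{equation}\label{E:mather}
\varphi_0=\beta\oplus\varphi_0^u .
\end{equation}
The group $A$ is left-orderable, since it acts faithfully on the line. Apply Lemma \ref{L:pointwise} to $\varphi_0$ and $D_1\Subset D_2$. We obtain the pointwise identity
\begin{equation}\label{E:word}
\varphi_0^{-1}\varphi_1^{-1}\varphi_2\varphi_3^{-1}\varphi_4\varphi_2^{-1}\varphi_1\varphi_4^{-1}\varphi_3=1 .
\end{equation}

Now let $\lambda$ be the action of $A$ given by Lemma \ref{L:wandering} for $D_2\Subset D'$. For a function $F:A\to\homeo(D_2)$ put $\lambda_F=\widehat F\lambda\widehat F^{-1}$. Let $\varphi:A\to\homeo(D_2)$ be a homomorphism, and let $\delta(a)$ be the homeomorphism that comes from the constant function with value $\varphi(a)$. Since $\varphi(g)\varphi(a^{-1}g)^{-1}=\varphi(a)$, formula \eqref{E:shift} gives $\lambda_\varphi=\lambda\oplus\delta$.

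Suppose that $F(1)=1$, and put $\mu=\widehat F\delta\widehat F^{-1}$. The action $\mu$ preserves every interval $\lambda(g)D_2$ and equals $\varphi$ on $D_2$. Let $\rho$ be its part on the remaining intervals. Then $\rho^u=\rho$. Conjugating the relation $\lambda_\varphi=\lambda\oplus\delta$ by $\widehat F$, and then by $u$, we get
\begin{equation}\label{E:four}
\lambda_{F\varphi}=\lambda_F\oplus\mu,\qquad \mu=\varphi\oplus\rho,\qquad
\lambda_{F\varphi}^u=\lambda_F^u\oplus\mu^u,\qquad \mu^u=\varphi^u\oplus\rho .
\end{equation}

Write the word in \eqref{E:word} as $\varphi_{i_1}^{e_1}\cdots\varphi_{i_9}^{e_9}$, and let $F_m$ be the pointwise product of its first $m$ letters. Thus $F_m(1)=1$ and $F_0=F_9=1$. For $m=1,\dots,9$, take the relations \eqref{E:four} with $\varphi=\varphi_{i_m}$, and with $F=F_{m-1}$ if $e_m=1$ and $F=F_m$ if $e_m=-1$. Denote the resulting $\mu,\rho$ by $\mu_m,\rho_m$.

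Let $V$ be the set of the following \emph{names}, with $\beta$ as distinguished element:
\[
\beta;\qquad \varphi_i,\ \varphi_i^u\quad(0\leq i\leq4);\qquad \lambda_{F_m},\ \lambda_{F_m}^u,\ \mu_m,\ \mu_m^u,\ \rho_m\quad(m\in\Z/9).
\]
The thirty-six relations above and \eqref{E:mather} define a triple system $\T$ on $V$. It does not depend on $A$, $D$ or $D'$, and we have just realized it.

To see that $\T$ is vanishing, let $z$ be an additive family on $V$, and put $d_m=z(\lambda_{F_m})-z(\lambda_{F_m}^u)$. By \eqref{E:four},
\[
d_m-d_{m-1}=e_m\bigl(z(\varphi_{i_m})-z(\varphi_{i_m}^u)\bigr).
\]
Sum over $m\in\Z/9$. Each of $\varphi_1,\dots,\varphi_4$ has exponent sum zero in \eqref{E:word}, so $z(\varphi_0)=z(\varphi_0^u)$. Now \eqref{E:mather} gives $z(\beta)=0$.
\end{proof}

\section{Groups of admissible homeomorphisms}\label{S:group}

Fix a countable subgroup $G\leq\homeo([1/3,2/3])$. We construct a group $H$ containing $G$.

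\subsection{Rules and admissible sequences}

We need a countable supply of choice functions that is closed under all constructions below. By the L\"owenheim--Skolem theorem, there is a countable elementary substructure $\M$ of $(V_{\omega+\omega},\in)$ that contains every element of $G$. We use only the following fact: if some map has a property that is stated with parameters from $\M$, then $\M$ contains such a map. A \emph{rule} is a map in $\M$ whose domain is the set of finite tuples of elements of $\homeo([0,1])$.

Put $J=[2/5,3/5]$, $J'=[1/3,2/3]$ and $J''=[1/4,3/4]$. Choose $s\in\homeo(J'')\cap\M$ such that the intervals $s^m(J')$, $m\in\Z$, are pairwise disjoint. List all rules with values in $\homeo(J')$ as $\phi_1,\phi_2,\dots$, each at least twice. Define $x_n\in\homeo(J'')$ for $n\geq0$ recursively by
\begin{equation}\label{E:x}
x_n=\prod_{j\geq1}s^{2^j}\,\phi_j(x_0,\dots,x_{n-1})\,s^{-2^j}.
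\end{equation}
The factors have disjoint supports. Storing a sequence at the positions $2^j$ is a classical device of B.~H.~Neumann and H.~Neumann \cite{NN59}, also used in \cite{DS22}; compare \cite{Gal95,LRM18}. Here the stored elements depend on the earlier terms $x_i$.

\begin{df}
A sequence $(y_n)_{n\geq0}$ is \emph{admissible} if there are a rule $\phi$ and an integer $r\geq0$ with $y_n=\phi(x_0,\dots,x_{n+r})$ for all $n$. It is \emph{predictable} if there is a rule $\phi$ with $y_n=\phi(x_0,\dots,x_{n-1})$ for all $n$.
\end{df}

\begin{rem}\label{R:principle}
Suppose that finitely many admissible sequences are given. Suppose that the $n$-th term of a new sequence is prescribed, possibly up to a choice, by $n$ and by their terms of index at most $n+r$, with $r$ fixed. If the prescription has its parameters in $\M$, then the choices can be made so that the new sequence is admissible. Indeed, $\M$ contains a suitable choice function, and its composite with the given rules is a rule. In the same way, a prescription applied term by term preserves predictability. All prescriptions below are of this kind. Their parameters are rational numbers and finitely many rules.
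\end{rem}

\subsection{The group $H$}

Let $\widetilde H$ be the set of increasing homeomorphisms $g$ of $\R$ such that $\sup_y|g(y)-y|<\infty$ and the sequence $(g|_{(-\infty,n]})_{n\geq0}$ is admissible. By Remark \ref{R:principle}, it is a countable group.

A \emph{periodic map} will mean a piecewise linear homeomorphism with rational data that commutes with $y\mapsto y+1$. Periodic maps belong to $\widetilde H$. Examples are the translations $\tau_q:y\mapsto y+q$ with $q\in\Q$.

The \emph{$n$-th cell} is $[n,n+1]$. We identify a sequence $(h_n)_{n\geq0}$ in $\homeo([0,1])$ with the homeomorphism that acts by $\tau_nh_n\tau_n^{-1}$ on the $n$-th cell and trivially on $(-\infty,0]$. It belongs to $\widetilde H$ exactly when the sequence is admissible.

By Zorn's lemma, there is an ideal of subsets of $\Z$ that is maximal among the proper translation invariant ideals containing the set of negative integers. We call its members \emph{null}, and say \emph{almost all} accordingly. Sets that are bounded above are null. Maximality gives:
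\begin{equation}\label{E:syndetic}
\text{if $E\subseteq\Z$ is not null, finitely many translates of $E$ contain almost all integers.}
\end{equation}
The ideal is never used as a parameter in a prescription.

\begin{df}
Let $N$ be the set of elements of $\widetilde H$ that are the identity on almost all cells. It is a normal subgroup, because displacements are bounded. We put $H=\widetilde H/N$.
\end{df}

We use the same letters for elements of $\widetilde H$ and their classes. Constant sequences give an embedding $G\hookrightarrow H$.

\begin{lem}\label{L:extension}
Let $K\subset\R$ be a finite union of compact intervals with rational endpoints, of diameter less than $1$. Let $f_n:K+n\to\R$ be an admissible sequence of continuous maps, with $|f_n(y)-y|\leq C$ for an integer $C$. Suppose that $f_n\cup f_{n+1}$ is strictly increasing for almost all $n$. Then some $g\in\widetilde H$ agrees with $f_n$ on $K+n$ for almost all $n$.
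\end{lem}

\begin{proof}
Let $E$ be the set of $n\geq0$ such that $f_m\cup f_{m+1}$ is strictly increasing for $n\leq m\leq n+2C+1$. Almost all $n$ lie in $E$. The union of the maps $f_n$, $n\in E$, is strictly increasing: for nearby indices this follows from the definition of $E$, and for distant ones from the bound $C$. It remains so if we add, as fixed points, all integers at distance more than $C$ from $K+E$. The gaps in the domain now have bounded length. Extend affinely over them. The result has displacement at most $C$, and it lies in $\widetilde H$ by Remark \ref{R:principle}.
\end{proof}

\subsection{Local subgroups}

Let $U\subseteq(0,1)$ be a finite union of open intervals with rational endpoints. Let $L(U)\leq H$ consist of the classes of admissible sequences whose terms are all supported in one compact subset of $U$.

\begin{lem}\label{L:local}
The group $L(U)$ is coarsely acyclic, and each of its elements is a commutator in $L(U)$.
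\end{lem}

\begin{proof}
Consider finitely many elements $h^1,\dots,h^d$ of $L(U)$, and let $A$ be the group they generate. In each component $I$ of $U$, choose compact rational intervals $D_I\Subset D'_I\subset I$ such that all terms $h^i_n$ are supported in the union of the $D_I$. Applying Lemma \ref{L:mather} term by term in each component proves the second assertion.

For each $n$ and $I$, apply Theorem \ref{triple} to the group generated by the restrictions of $h^1_n,\dots,h^d_n$ to $D_I$. Multiplying over the components, we get a realization $(\beta_{v,n})_{v\in V}$ of $\T$ over $\langle h^1_n,\dots,h^d_n\rangle$, supported in the union of the $D'_I$. By Remark \ref{R:principle}, we may assume that the sequences $\beta_v(h^i):=(\beta_{v,n}(h^i_n))_n$ are admissible.

If a word in $h^1,\dots,h^d$ is trivial in $H$, then it is trivial on almost all cells. The same word in the $\beta_v(h^i)$ is trivial on those cells. So each $\beta_v$ extends to a homomorphism $A\to L(U)$. The relations of $\T$ hold on every cell. Thus $(\beta_v)$ is a realization over $A$, and Lemma \ref{L:acyclic} applies.
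\end{proof}

\begin{lem}\label{L:storage}
Let $I\subseteq(0,1)$ be an open interval and $K\subset I$ a compact interval, both with rational endpoints. There are two elements of $L(I)$ that generate a group containing every predictable sequence in $\homeo(K)$.
\end{lem}

\begin{proof}
There is a periodic map fixing $\Z$ that sends $J$ onto $K$ and $J''$ into $I$. Conjugation by it preserves predictability. So it suffices to show that the sequence $(x_n)$ and the constant sequence $s$ generate a group containing every predictable sequence $(h_n)$ in $\homeo(J)$.

By Lemma \ref{L:mather} for $J\Subset J'$, there are $i\neq j$ such that
\[
h_n=[\phi_i(x_0,\dots,x_{n-1}),\ \phi_j(x_0,\dots,x_{n-1})]\qquad\text{for all }n.
\]
By \eqref{E:x}, the element $s^{-2^i}x_ns^{2^i}$ is supported on the intervals $s^{2^l-2^i}(J')$, $l\geq1$. It preserves each of them and acts on $J'$ as $\phi_i(x_0,\dots,x_{n-1})$. The same holds with $j$ in place of $i$. The equation $2^l-2^i=2^m-2^j$ forces $l=i$ and $m=j$, so the two families have only $J'$ in common. Hence $h_n=[s^{-2^i}x_ns^{2^i},s^{-2^j}x_ns^{2^j}]$ for all $n$.
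\end{proof}

For $k\geq0$ put
\[
U_k=(0,1)\setminus\tfrac1{k+1}\Z,\qquad L_k=L(U_k),\qquad L=L_0 .
\]
An element $g$ lies in $L_k$ if and only if, for some $\varepsilon>0$, it is the identity on the $\varepsilon$-neighbourhood of $\frac1{k+1}\Z$ in almost all cells. Indeed, we may take $\varepsilon$ rational and replace $g$ by the identity on the exceptional cells.

Choose a periodic map $c_k$ that fixes $\frac1{k+1}\Z$ pointwise, has slope $2$ near these points, and fixes only the midpoint in each component of $U_k$. The element $t_k=\tau_1c_k$ normalizes $L_k$.

\begin{prop}\label{P:stabilizer}
The group $L_k\rtimes\langle t_k\rangle$ is of type $\FP_\infty$.
\end{prop}

\begin{proof}
In each component of $U_k$, choose a compact rational interval containing the midpoint in its interior. Let $K$ be their union. By Lemma \ref{L:storage}, applied in each component, there is a finitely generated group $B\leq L_k$ that contains all predictable sequences supported in $K$.

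Let $h=(h_n)\in L_k$ with $h_n=\phi(x_0,\dots,x_{n+r})$. The $n$-th term of $t_k^iht_k^{-i}$ is $c_k^ih_{n-i}c_k^{-i}$ for $n\geq i$, and is trivial for $n<i$. This sequence is predictable for $i>r$. It is supported in $K$ for large $i$, because $c_k$ attracts compact subsets of $U_k$ to the midpoints. Hence $t_k^iht_k^{-i}\in B$ for all large $i$.

As $B$ is finitely generated, $t_k^mBt_k^{-m}\leq B$ for some $m\geq1$. Let $A$ be generated by the groups $t_k^iBt_k^{-i}$ with $0\leq i<m$. Then $t_kAt_k^{-1}\leq A$ and $L_k=\bigcup_{i\geq0}t_k^{-i}At_k^i$. Lemmas \ref{L:local} and \ref{L:ascending} complete the proof.
\end{proof}

\section{The complex of grids}\label{S:complex}

\subsection{Grids and their stabilizers}

A \emph{grid} is a coset $gL\in H/L$. Two elements of $\widetilde H$ define the same grid exactly when, for some $\varepsilon>0$, they agree on $[n-\varepsilon,n+\varepsilon]$ for almost all $n$. We write $gL<hL$ if there is $\varepsilon>0$ such that
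\[
g(n+\varepsilon)<h(n-\varepsilon)\qquad\text{for almost all }n .
\]
This is an $H$-invariant strict partial order. The map $\sigma(gL)=gt_0L$ is an automorphism of this order and commutes with $H$. Since $t_0(n+y)=n+1+2y$ for small $|y|$, the relation $gL<\sigma(hL)$ means that, for some $\varepsilon>0$, we have $g(n+\varepsilon)<h(n+1-\varepsilon)$ for almost all $n$.

\begin{df}
Let $X$ be the simplicial complex whose $k$-simplices are the chains of grids $v_0<\dots<v_k$ with $v_k<\sigma v_0$. The group $H\times\Z$ acts on $X$ by $(g,m)v=g\sigma^{-m}v$.
\end{df}

\begin{lem}\label{L:transitive}
The group $H$ is transitive on the $k$-simplices of $X$. Their stabilizers in $H\times\Z$ are isomorphic to $L_k\rtimes\langle t_k\rangle$.
\end{lem}

\begin{proof}
The grids $e_j=\tau_{j/(k+1)}L$, $0\leq j\leq k$, form a simplex. Let $g_0L<\dots<g_kL$ be another one. For a small rational $\varepsilon>0$, define
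\[
f_n\bigl(n+\tfrac j{k+1}+y\bigr)=g_j(n+y)\qquad(0\leq j\leq k,\ |y|\leq\varepsilon).
\]
These maps satisfy the hypotheses of Lemma \ref{L:extension}. The resulting element sends $e_j$ to $g_jL$ for all $j$.

The action preserves the order, so the stabilizer of a simplex fixes its vertices. The elements of $H$ fixing all $e_j$ form $L_k$. Moreover $t_ke_j=\sigma e_j$ for all $j$. So the stabilizer in $H\times\Z$ is $L_k\rtimes\langle(t_k,1)\rangle$.
\end{proof}

\subsection{Contractibility}

We contract $X$ by taking minima with translates of a fixed grid. Similar arguments are known for Garside structures and for lattices with a cofinal $\Z$-action \cite{Bes99,Hae24}. Here we also have to break ties.

\begin{lem}\label{L:contractible}
The complex $X$ is contractible.
\end{lem}

\begin{proof}
We show that the inclusion of a finite subcomplex $Y$ is null-homotopic. Choose a representative $g_v$ for each vertex $v$ of $Y$. For a rational $0<\varepsilon<1/2$ and $n\geq0$, put $[l_{v,n},r_{v,n}]=g_v[n-\varepsilon,n+\varepsilon]$. Always $r_{v,n}<l_{v,n+1}$. Take $\varepsilon$ so small that, for every edge $v<w$ of $Y$ and almost all $n$,
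\begin{equation}\label{E:interlace}
r_{v,n}<l_{w,n}\qquad\text{and}\qquad r_{w,n}<l_{v,n+1}.
\end{equation}
Let $C$ be an integer that bounds all $|l_{v,n}-n|$ and $|r_{v,n}-n|$.

Order pairs lexicographically. The function $\nu(y,y')=(\min(y,y'),\,y+y')$ is strictly increasing in each variable. Consider the pairs
\[
p_j(v,n)=\nu(r_{v,n},n+j)\quad(-C\leq j\leq C),\qquad q(n)=(n-C,-\infty).
\]
Call the integers and the numbers $l_{v,n},r_{v,n}$ \emph{special}. They form a locally finite set. For special $y$, let $y^+$ be the next special number. Only finitely many of our pairs, say $d$, have first coordinate $y$. Divide $[y,y^+]$ into $2d+1$ equal closed intervals, and assign the second, fourth, \dots\ of them to these pairs in increasing order. In this way each pair $p$ with first coordinate $y$ receives an interval $T(p)\subset(y,y^+)$. If $p<p'$, then $T(p)$ lies strictly to the left of $T(p')$.

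The sequences $T(p_j(v,n))$ and $T(q(n))$ are increasing in $n$ and stay at bounded distance from $n$. They are admissible, since the $n$-th interval depends only on data of index at most $n$ plus a constant. Apply Lemma \ref{L:extension} to the increasing affine maps from $[n-\frac14,n+\frac14]$ onto these intervals. We obtain grids $f_j(v)$ and $z$, respectively.

Let $v_0<\dots<v_m$ be a simplex of $Y$, let $0\leq i\leq m$, and let $-C\leq j<C$. We claim that
\begin{gather}
f_j(v_0)<\dots<f_j(v_i)<f_{j+1}(v_i)<\dots<f_{j+1}(v_m)<\sigma f_j(v_0),\label{E:prism}\\
v_0<\dots<v_i<f_C(v_i)<\dots<f_C(v_m)<\sigma v_0,\label{E:top}\\
z<f_{-C}(v_0)<\dots<f_{-C}(v_m)<\sigma z.\label{E:cone}
\end{gather}
All three follow from \eqref{E:interlace} and the monotonicity of $\nu$, as follows. The last inequality of \eqref{E:prism} holds because, for almost all $n$,
\[
p_{j+1}(v_m,n)=\nu(r_{v_m,n},n+j+1)<\nu(r_{v_0,n+1},n+j+1)=p_j(v_0,n+1).
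\]
For \eqref{E:top}, the first coordinate of $p_C(v,n)$ is $r_{v,n}$. So $T(p_C(v,n))$ lies between $r_{v,n}$ and the next special number. For \eqref{E:cone}, the first coordinate of $p_{-C}(v,n)$ is $n-C$. So $q(n)<p_{-C}(v,n)<q(n+1)$.

Thus every $f_j$ is a simplicial map $Y\to X$. The simplices in \eqref{E:top} triangulate a homotopy from the inclusion to $f_C$. Those in \eqref{E:prism} triangulate a homotopy between $f_j$ and $f_{j+1}$. By \eqref{E:cone}, the image of $f_{-C}$ lies in the star of $z$.
\end{proof}

\begin{prop}\label{P:FP}
The group $H$ is of type $\FP_\infty$.
\end{prop}

\begin{proof}
By Lemmas \ref{L:transitive} and \ref{L:contractible}, Proposition \ref{P:stabilizer} and (F2), the group $H\times\Z$ is of type $\FP_\infty$. Now use (F3).
\end{proof}

\section{The embedding theorem}\label{S:embedding}

\subsection{Generators}

\begin{lem}\label{L:generation}
The group $H$ is generated by $L$ and $\tau_{1/2}$, and it is the normal closure of $L$.
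\end{lem}

\begin{proof}
By Lemma \ref{L:transitive}, every edge of $X$ is an $H$-translate of the edge joining $L$ to $\tau_{1/2}L$. So the neighbours of the vertex $L$ are the grids $h\tau_{1/2}^{\pm1}L$ with $h\in L$. Since $X$ is connected, $\langle L,\tau_{1/2}\rangle$ is transitive on vertices. It contains the stabilizer $L$, so it equals $H$.

Let $p$ be a periodic map supported in $[-\frac18,\frac58]+\Z$ that agrees with $\tau_{1/2}$ near $\Z$. Then $\tau_{1/4}p\tau_{1/4}^{-1}\in L$ and $p^{-1}\tau_{1/2}\in L$. Hence $\tau_{1/2}$ lies in the normal closure of $L$.
\end{proof}

\begin{prop}\label{P:two}
The group $H$ is generated by two elements.
\end{prop}

\begin{proof}
Let $I=(0,\frac1{32})$ and $K=[\frac1{128},\frac3{128}]$. Let $y_1,y_2\in L(I)$ be given by Lemma \ref{L:storage}. By Lemma \ref{L:local}, we have $y_1=[a_1,a_2]$ and $y_2=[a_3,a_4]$ with $a_i\in L(I)$. Put $\theta_i=\tau_{2^i/32}$ and
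\[
b=\prod_{i=1}^4\theta_ia_i\theta_i^{-1},\qquad b_i=\theta_i^{-1}b\,\theta_i,\qquad W=\langle\tau_{1/128},b\rangle .
\]
The differences $2^l-2^i$, for distinct $l,i\in\{1,2,3,4\}$, are distinct and non-zero modulo $32$. As in Lemma \ref{L:storage}, it follows that $[b_1,b_2]=y_1$ and $[b_3,b_4]=y_2$.

So $W$ contains all predictable sequences in $\homeo(K)$. An admissible sequence becomes predictable after conjugation by a large power of $\tau_1$. Hence $W$ contains all admissible sequences in $\homeo(K)$.

In particular, $W$ contains every periodic map supported in $[\frac i{128},\frac{i+2}{128}]+\Z$, for each integer $i$. A product of such maps takes any given compact subset of $(0,1)$ into $(0,\frac2{128})$, and $\tau_{1/128}$ then takes it into $K$. Therefore $L\leq W$. By Lemma \ref{L:generation}, $W=H$.
\end{proof}

\subsection{Simplicity}

We use the standard commutator argument, as in \cite{MBT20,DS22}.

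\begin{prop}\label{P:simple}
The group $H$ is simple.
\end{prop}

\begin{proof}
Let $g\in\widetilde H\setminus N$ have displacement at most an integer $C$, and let $H_0$ be its normal closure in $H$. The set of $n\geq0$ such that $g$ moves a point of $(n,n+1)$ is not null. So its intersection $E$ with some residue class modulo $C+1$ is not null. For $n\in E$, choose admissibly a compact interval $D_n\subset(n,n+1)$ with $g(D_n)\cap D_n=\emptyset$. The union $D$ of these intervals satisfies $g(D)\cap D=\emptyset$. If $a,b\in\widetilde H$ are supported in $D$, then
\[
[a,b]=[[a,g],b]\in H_0 .
\]

Let $h=(h_n)\in L$, and suppose first that $h_n=1$ for $n\notin E$. By Lemma \ref{L:mather}, $h$ is a commutator of two admissible sequences supported in $K+E$, for some compact rational interval $K\subset(0,1)$. Some admissible sequence in $\homeo([0,1])$ maps $K+n$ into $D_n$ for every $n\in E$. Conjugating by it shows that $h\in H_0$.

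Now let $h\in L$ be arbitrary. By \eqref{E:syndetic}, there is $r$ such that the sets $E+i$, $|i|\leq r$, contain almost all integers. Assign each cell to the least suitable $i$. This writes $h$, modulo $N$, as a product of finitely many admissible sequences. Each is conjugate by a power of $\tau_1$ to one of the kind just treated. Hence $L\leq H_0$, and $H_0=H$ by Lemma \ref{L:generation}. Finally, $H\neq1$ because $\tau_1\notin N$.
\end{proof}

\subsection{Left-orders}

\begin{proof}[Proof of Theorem \ref{main}]
The space of left-orders on $G$ is a subspace of $\{0,1\}^{G\times G}$, so it has a dense sequence $\prec_1,\prec_2,\dots$. Choose pairwise disjoint compact intervals in $[1/3,2/3]$, one for each $i$. Let $G$ act on the $i$-th interval as in Lemma \ref{L:wandering} for the order $\prec_i$. This identifies $G$ with a subgroup of $\homeo([1/3,2/3])$. It also gives points $p_i$ such that $g(p_i)<h(p_i)$ if and only if $g\prec_ih$.

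Let $H$ be the group of Section \ref{S:group} for this subgroup. It contains $G$. By Propositions \ref{P:FP}, \ref{P:two} and \ref{P:simple}, it is of type $\FP_\infty$, two-generated and simple.

Choose an ultrafilter $\mathcal U$ on $\Z$ that contains the complement of every null set. Let $\Omega$ be the set of real sequences $(y_n)_{n\geq0}$ with $y_n-n$ bounded, modulo $\mathcal U$. It is linearly ordered, and $\widetilde H$ acts on it term by term, preserving the order. The subgroup $N$ acts trivially, because null sets are translation invariant. The element $\tau_1$ acts non-trivially. As $H$ is simple, it acts faithfully on $\Omega$.

Let $\prec$ be a left-order on $G$. Choose indices $i(n)$ such that $\prec_{i(n)}$ converges to $\prec$, and let $\omega\in\Omega$ be the class of $(n+p_{i(n)})_n$. For $g,h\in G$, we have $g\omega<h\omega$ if and only if $g\prec h$. Well-order $\Omega$ with $\omega$ as first element. Compare two elements of $H$ at the first point on which they differ. This is a left-order on $H$, and its restriction to $G$ is $\prec$.
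\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
There are continuum many isomorphism classes of finitely generated left-orderable groups \cite{HL19}. Each of them embeds into a group as in Theorem \ref{main}, and each such group has only countably many finitely generated subgroups. Only countably many groups are finitely presented.
\end{proof}

\begin{thebibliography}{MBT20}

\bibitem[BDH80]{BDH80} G.~Baumslag, E.~Dyer and A.~Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra 16 (1980).

\bibitem[Bes99]{Bes99} M.~Bestvina, \emph{Non-positively curved aspects of Artin groups of finite type}, Geom. Topol. 3 (1999).

\bibitem[Bie81]{Bie81} R.~Bieri, \emph{Homological dimension of discrete groups}, second edition, Queen Mary College Mathematics Notes, 1981.

\bibitem[BM26]{BM26} L.~Bartholdi and R.~Mikhailov, \emph{Every countable group embeds in a group of type $\FP_n$}, arXiv:2609.37562.

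\bibitem[Bro87]{Bro87} K.~S.~Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra 44 (1987).

\bibitem[DS22]{DS22} A.~Darbinyan and M.~Steenbock, \emph{Embeddings into left-orderable simple groups}, J. Lond. Math. Soc. 105 (2022); arXiv:2005.06183.

\bibitem[DS25]{DS25} A.~Darbinyan and M.~Steenbock, \emph{On what finitely generated (left-orderable) simple groups can know about their subgroups}, arXiv:2504.12707.

\bibitem[Gal95]{Gal95} F.~Galvin, \emph{Generating countable sets of permutations}, J. London Math. Soc. 51 (1995).

\bibitem[Hae24]{Hae24} T.~Haettel, \emph{Lattices, injective metrics and the $K(\pi,1)$ conjecture}, Algebr. Geom. Topol. 24 (2024).

\bibitem[HL19]{HL19} J.~Hyde and Y.~Lodha, \emph{Finitely generated infinite simple groups of homeomorphisms of the real line}, Invent. Math. 218 (2019).

\bibitem[HL23]{HL23} J.~Hyde and Y.~Lodha, \emph{Finitely presented simple left-orderable groups in the landscape of Richard Thompson's groups}, arXiv:2302.04805.

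\bibitem[Lea18]{Lea18} I.~J.~Leary, \emph{Subgroups of almost finitely presented groups}, Math. Ann. 372 (2018).

\bibitem[LRM18]{LRM18} F.~Le Roux and K.~Mann, \emph{Strong distortion in transformation groups}, Bull. Lond. Math. Soc. 50 (2018).

\bibitem[Mat71]{Mat71} J.~N.~Mather, \emph{The vanishing of the homology of certain groups of homeomorphisms}, Topology 10 (1971).

\bibitem[MBT20]{MBT20} N.~Matte Bon and M.~Triestino, \emph{Groups of piecewise linear homeomorphisms of flows}, Compos. Math. 156 (2020).

\bibitem[NN59]{NN59} B.~H.~Neumann and H.~Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. 34 (1959).

\bibitem[OA26a]{OAa} OpenAI, \emph{A universal group of type $\mathrm F_\infty$}, preprint, 2026, github.com/openai/math.

\bibitem[OA26b]{OAb} OpenAI, \emph{Simple $\mathrm F_\infty$ overgroups of groups with decidable word problem}, preprint, 2026, github.com/openai/math.

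\end{thebibliography}

\end{document}
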